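\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Spec}{\mbox{Spec}\,}

\title{Lifschitz tail in a magnetic field: the second order term in the
borderline case, and the three dimensional problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the integrated density of states $N(E)$ at low energy for a constant
magnetic field and repulsive Poissonian impurities. For a Gaussian single-site
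potential in two dimensions, Erd\H os found the leading term of $\log N(E)$.
We prove that the next term is positive and has the exact order
$|\log E|^{1/3}$. We also compute the leading constant for anisotropic
Gaussian decay, where the classical and quantum contributions no longer add.
In three dimensions we prove the asymptotics of order $E^{-1/2}|\log E|$
conjectured by Leschke and Warzel, both for short range and for Gaussian
potentials.
\end{abstract}

\medskip\noindent
{\it Running title:} Magnetic Lifschitz Tail: Second Order and Three Dimensions.

\section{Introduction}

Near the bottom of the spectrum, the integrated density of states (IDS) of a
Schr\"odinger operator with repulsive Poissonian impurities is governed by
rare large regions without impurities, called clearings. Its decay there is
the Lifschitz tail. The size of the relevant clearing depends on the kinetic
energy of confinement, a quantum effect, and on the potential of the
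impurities outside, a classical effect.

In two dimensions with a constant magnetic field, the leading term of
$\log N(E)$ is known for isotropic decay of the single-site potential
$V^{(0)}$. It is classical if the decay is slower than Gaussian
\cite{BHKL, HLW1, HLW2}, and quantum if the decay is faster \cite{E1, HLW1}.
For Gaussian decay Erd\H os \cite{E2} proved the conjecture of \cite{HLW1}
that the two contributions add up. His theorem gives no rate of convergence.
For alloy type models, whose tails are different, see \cite{KR, K}.

In three dimensions the leading term is known for slowly decaying potentials
\cite{HKW, W}. For short range and for Gaussian potentials, Leschke and Warzel
\cite{LW} formulated precise conjectures. To our knowledge they have remained
open, even for compactly supported $V^{(0)}$.

In this paper we sharpen the theorem of \cite{E2} to the order of the second
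term, extend it to anisotropic Gaussians, and prove both three dimensional
conjectures. The proofs do not rely on the results of \cite{E1, E2} or on the
enlargement of obstacles \cite{Sz} used there. Instead, we read off a clearing
from the level sets of a function in the lowest Landau level. This clearing is
a union of large ellipses, and such sets have small metric entropy.

\subsection{Definitions}

Let $d=2$ or $3$ and $0\le V^{(0)}\in L^2_{loc}(\bR^d)$. We set
$V_\om(x):=\sum_i V^{(0)}(x-x_i)$, where the $x_i$ form a Poisson process of
intensity $\nu>0$ in $\bR^d$. Probability and expectation are denoted by $\bP$
and $\cE$. For $B>0$ let $\ell_B:=B^{-1/2}$ and
$$
 H_0:=\tfrac12\big[(-i\nabla-A)^2-B\big]\quad\mbox{on } L^2(\bR^2),
 \qquad A(x):=\tfrac B2(-x_2,x_1).
$$
The random operator is $H_0+V_\om$ if $d=2$. If $d=3$, it is
$H_0-\frac12\partial_3^2+V_\om$, where $H_0$ acts on $x_\perp=(x_1,x_2)$. Let
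$H_\Lambda$ be its Dirichlet restriction to a cube $\Lambda$, and let
$n(E,H_\Lambda)$ count the eigenvalues in $(-\infty,E]$. The IDS is
$$
 N(E):=\lim_{L\to\infty}L^{-d}\,\cE\, n(E,H_{\Lambda_L}),\qquad
 \Lambda_L:=(-L/2,L/2)^d .
$$
Dirichlet bracketing and magnetic translations give, for every cube $\Lambda$,
\begin{equation}\label{brack}
 N(E)\ge|\Lambda|^{-1}\,\bP\big(\inf\Spec H_\Lambda\le E\big).
\end{equation}
We consider two types of decay.

\medskip
{\bf Gaussian decay:} for some positive definite quadratic form $Q$ on $\bR^d$,
\begin{equation}\label{gauss}
 \log V^{(0)}(x)=-Q(x)+o(|x|^2),\qquad |x|\to\infty .
\end{equation}

{\bf Super-Gaussian decay:} $|x|^{-2}\log V^{(0)}(x)\to-\infty$ as
$|x|\to\infty$. This includes compact support. In this case we also assume that
\begin{equation}\label{ball}
 V^{(0)}\ge v \quad\mbox{on an open ball of radius } a,
 \quad\mbox{for some } a>0,\ 0<v\le1 .
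\end{equation}

In the Gaussian case we fix $R\ge1$ such that $|\log V^{(0)}+Q|\le Q/2$ for
$|x|\ge R$. We measure the error in (\ref{gauss}) by
$$
 \delta(r):=\sup_{R\le|x|\le r}\big|\log V^{(0)}(x)+Q(x)\big|=o(r^2).
$$
Let $q:=Q$ if $d=2$, and $q(x_\perp):=\min_{x_3}Q(x_\perp,x_3)$ if $d=3$.
After a rotation, $q=x_1^2/\lambda_1^2+x_2^2/\lambda_2^2$. We define
\begin{equation}\label{Gamma}
 \Gamma:=\pi\Big(\ell_B^2+
 \sqrt{(\ell_B^2+\lambda_1^2)(\ell_B^2+\lambda_2^2)}\,\Big).
\end{equation}

Throughout, $E>0$ is small and $T:=|\log E|$. The letters $c,C$ denote positive
constants that depend only on $B$, $\nu$, $V^{(0)}$, $R$ and may change from
line to line. We write $D(x,r)$ for an open disk and identify $\bR^2$ with the
complex plane.

\subsection{Results}

The main theorem of \cite{E2} states that for $d=2$ and
$Q(x)=|x|^2/\lambda^2$,
\begin{equation}\label{erdos}
 \log N(E)=-\pi\nu(\lambda^2+2\ell_B^2)\,T+o(T).
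\end{equation}
Our first result is the following.

\begin{theorem}\label{main2}
Let $d=2$ and assume (\ref{gauss}). Then for all small $E$,
$$
 cT^{1/3}-C\delta(C\sqrt T)\;\le\;\log N(E)+\nu\Gamma T\;\le\;
 CT^{1/3}+C\delta(C\sqrt T).
$$
In particular $\log N(E)/|\log E|\to-\nu\Gamma$. If $\delta(r)=o(r^{2/3})$,
for example if $V^{(0)}$ is a multiple of $e^{-Q}$, then
\begin{equation}\label{second}
 E^{\nu\Gamma}\exp\big(c|\log E|^{1/3}\big)\le N(E)\le
 E^{\nu\Gamma}\exp\big(C|\log E|^{1/3}\big).
\end{equation}
\end{theorem}

For $\lambda_1=\lambda_2=\lambda$ we have $\Gamma=\pi(\lambda^2+2\ell_B^2)$, so
Theorem \ref{main2} contains (\ref{erdos}). For $\lambda_1\ne\lambda_2$ the
constant $\Gamma$ is strictly larger than the sum of the classical area
$\pi\lambda_1\lambda_2$ and the quantum area $2\pi\ell_B^2$. We do not prove
that the two constants in (\ref{second}) can be taken asymptotically equal.

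For $d=3$ we define $\cA(E)$, the effective cross-section of the clearing, by
$$
 \log N(E)=-\frac{\pi\nu}{\sqrt{2E}}\;\cA(E).
$$
Leschke and Warzel conjectured that $\cA(E)\sim2\pi\ell_B^2T$ for
super-Gaussian decay \cite[Eq.~(14)]{LW}, and that
$\cA(E)\sim\pi(\lambda^2+2\ell_B^2)T$ for isotropic Gaussian decay
\cite[after Eq.~(16)]{LW}. As they report, Warzel \cite{W} proved the
conjectured lower bound on $N$ in the short range case, together with an upper
bound that misses the factor $T$.

\begin{theorem}\label{main3}
Let $d=3$ and $E\searrow0$.

(i) For Gaussian decay,
$\cA(E)=\Gamma T+O\big(\log T+\delta(C\sqrt T)\big)$.

(ii) For super-Gaussian decay with (\ref{ball}),
$\cA(E)=2\pi\ell_B^2T+o(T)$.

(iii) If (\ref{ball}) holds and $V^{(0)}$ vanishes outside that ball, then
$$
 \cA(E)=\pi\big(\ell_B\sqrt{2T}+a\big)^2+O(\log T).
$$
\end{theorem}

Apart from standard tools, we use three published results.

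\begin{itemize}
\item {\it Bronshtein} \cite{Br}; see also \cite[Theorem 3.2]{GS}. The convex
functions on $[0,2\pi]$ whose supremum norm and Lipschitz constant are at most
$K$ can be covered by $\exp(C_K\eps^{-1/2})$ balls of radius $\eps\in(0,1)$ in
the supremum norm.

\item {\it Ohsawa--Takegoshi} \cite{OT}, in one variable. If $\varphi$ is
continuous and subharmonic on $D(0,r)$, then there is a holomorphic $F$ on
$D(0,r)$ with $F(0)=1$ and
$\int_{D(0,r)}|F|^2e^{-\varphi}\le Cr^2e^{-\varphi(0)}$. Here $C$ is absolute.

\item {\it Nicola--Tilli} \cite[Theorem 3.1]{NT}, after rescaling. If
$f\in\ker H_0$ and $\Omega\subset\bR^2$ has finite measure, then
\begin{equation}\label{NT}
 \int_{\bR^2\setminus\Omega}|f|^2\ge e^{-|\Omega|/(2\pi\ell_B^2)}\|f\|^2 .
\end{equation}
\end{itemize}

\section{Clearings}\label{clear}

Let $\cK:=\ker H_0$ and let $\Pi$ be the projection onto $\cK$. The space $\cK$
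consists of the $L^2$ functions $f=Fe^{-B|x|^2/4}$ with $F$ entire. We have
$H_0\ge B(1-\Pi)$ and $\int|\Pi(x,y)|^2\rd x=B/2\pi$. If $\chi$ is a real
cutoff function and $F$ is holomorphic near its support, then
\begin{equation}\label{cut}
 \langle\chi f,H_0\chi f\rangle=\tfrac12\int|\nabla\chi|^2|f|^2 .
\end{equation}

We will often use a mean value inequality. Let $\rho=|F|^2e^{-J}$, where $F$ is
holomorphic and $J$ is a real quadratic polynomial with $\Delta J\le K$. Then
\begin{equation}\label{mean}
 \rho(x)\le C\int_G\rho
\end{equation}
for every disk or annulus $G$ centered at $x$, provided $F$ is holomorphic
inside its outer circle. Here $C$ depends only on $K$ and the radii. Indeed,
$J-\frac14(\Delta J)|\cdot-x|^2$ is harmonic, so it can be absorbed into $F$,
and $|F|^2$ is subharmonic.

Next we introduce the parameters of the optimal wavefunction. For $j=1,2$ let
$$
 \mu_j:=(\ell_B^2+\lambda_j^2)^{1/2},\qquad
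 \alpha_j:=\ell_B^2\,\frac{\mu_1+\mu_2}{\mu_{3-j}},\qquad
 m_j:=1+\frac{\lambda_j^2}{\alpha_j},
$$
and put $M:=\mbox{diag}(m_1,m_2)$ and $w(x):=x_1^2/\alpha_1+x_2^2/\alpha_2$.
Since $\alpha_j+\lambda_j^2=(\mu_j/\mu_{3-j})\,\Gamma/\pi$, the number
$\kappa:=m_j/\alpha_j$ does not depend on $j$, and
\begin{equation}\label{alg}
 \Delta w=2B,\qquad \pi\det M=\kappa\Gamma .
\end{equation}
Completing the square in each coordinate gives
\begin{equation}\label{square}
 w(x)+q(x-M\zeta)=\kappa|\zeta|^2+(w+q)(x-\zeta),\qquad x,\zeta\in\bR^2 .
\end{equation}

Let $c_0:=\min_j(1-1/m_j)^2$, and let $C_0=C_0(B,q)$ be a large constant, to be
fixed in Section \ref{key}. For $\tau\ge1$ we call a set $S\subset\bR^2$
{\it admissible} if
$$
 S=Z+\{q<c_0\tau\}\quad\mbox{for some } Z\subset D(0,C_0\sqrt\tau),
 \qquad\mbox{and}\qquad |S|\ge\Gamma\tau-\Gamma/\kappa .
$$

\begin{lemma}\label{entropy}
Let $1/\tau\le\eps<1$. There is a family $\cF$ of at most
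$\exp(C\eps^{-1/2})$ Borel sets, each of area at least
$\Gamma\tau-C\eps\tau$, such that every admissible set contains a member of
$\cF$.
\end{lemma}

{\it Proof.} Apply the linear map that takes $\{q<c_0\tau\}$ to the unit disk.
It divides areas by a constant multiple of $\tau$, and it takes
$D(0,C_0\sqrt\tau)$ into a fixed bounded set. Cover this set by a fixed finite
number of disks of radius $1/2$, and split the image of $Z$ accordingly.

Consider one nonempty piece $Z'$, and move the origin so that
$Z'\subset D(0,1/2)$. With $e_\theta=(\cos\theta,\sin\theta)$, we have
$Z'+D(0,1)=\{re_\theta:0\le r<\varrho(\theta)\}$, where
$$
 \varrho=\sup_{z\in Z'}\varrho_z,\qquad
 \varrho_z(\theta)=z\cdot e_\theta+\sqrt{1-|z|^2+(z\cdot e_\theta)^2}.
$$
The functions $\varrho_z$ and their first two derivatives are uniformly
bounded. Hence $\varrho+C\theta^2$ is convex, uniformly bounded and uniformly
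Lipschitz on $[0,2\pi]$. By Bronshtein's theorem, a fixed list of
$\exp(C\eps^{-1/2})$ continuous functions contains some $\tilde\varrho$ with
$\varrho-2\eps\le\tilde\varrho\le\varrho$. The set
$\{re_\theta:0\le r<\tilde\varrho(\theta)\}$ lies in $Z'+D(0,1)$ and misses at
most $C\eps$ of its area.

Take the union over the pieces and undo the linear map. We let $\cF$ consist of
the sets that arise in this way from admissible sets. $\;\Box$

\medskip
We fix such a family. For $X\subset\bR^2$, let $\cB=\cB_{\tau,\eps}(X)$ be the
union of the unit squares $k+[-\frac12,\frac12)^2$, $k\in\bZ^2$, such that
$(k+S)\cap X=\emptyset$ for some $S\in\cF$. If $X$ is a Poisson process of any
intensity $\nu'$, then for every $x$,
\begin{equation}\label{prob}
 \bP(x\in\cB)\le\exp\big[C\eps^{-1/2}-\nu'(\Gamma\tau-C\eps\tau)\big].
\end{equation}

The following deterministic estimate is proven in Section \ref{key}. It says
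that a function in $\cK$ with small potential energy must have some of its mass
on $\cB$.

\begin{proposition}\label{keyprop}
There are constants $C_1,C$, depending only on $B,q,R$, with the following
property. Let $\tau\ge1$, $\gamma>0$, $X\subset\bR^2$, and let $W\ge0$ be a
measurable function such that
\begin{equation}\label{wall}
 W(x)\ge\gamma\, e^{-q(x-p)}\quad\mbox{whenever } p\in X
 \mbox{ and } R\le|x-p|\le C_1\sqrt\tau .
\end{equation}
Then for all $f\in\cK$,
\begin{equation}\label{keyeq}
 \|f\|^2\le C\tau\Big[\int_{\cB}|f|^2+\gamma^{-1}e^{\tau}\int W|f|^2\Big].
\end{equation}
\end{proposition}

\section{Proof of the upper bound in Theorem \ref{main2}}

Let $X=\{x_i\}$, $W:=\min\{V_\om,1\}$, and
$$
 \gamma:=e^{-\delta(C_1\sqrt T)},\qquad
 \tau:=T-\delta(C_1\sqrt T)-2\log T,\qquad \eps:=\tau^{-2/3}.
$$
Then $T/2\le\tau\le T$, condition (\ref{wall}) holds, and
$\gamma^{-1}e^\tau E=T^{-2}$.

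Let $\psi$ be a normalized eigenfunction of $H_\Lambda$ with eigenvalue at most
$E$, extended by zero, and let $f:=\Pi\psi$. Then $\|\psi-f\|^2\le E/B$, and so
$$
 \int W|f|^2\le2\int V_\om|\psi|^2+2\|\psi-f\|^2\le CE .
$$
By (\ref{keyeq}), $1-E/B\le CT\int_\cB|f|^2+C/T$. Hence
$\int_\cB|\Pi\psi|^2\ge c/T$.

We sum this over an orthonormal set of such eigenfunctions. Bessel's inequality
in $L^2(\Lambda)$ gives
$$
 n(E,H_\Lambda)\le CT\int_\cB\rd x\int_\Lambda|\Pi(x,y)|^2\,\rd y .
$$
Taking the expectation and using (\ref{prob}), we obtain
$$
 N(E)\le CT\sup_x\bP(x\in\cB)\le
 CT\exp\big(-\nu\Gamma\tau+C\tau^{1/3}\big).
$$
This is the upper bound in Theorem \ref{main2}. $\;\Box$

\section{Proof of the lower bound in Theorem \ref{main2}}

The lower bound in (\ref{erdos}) is due to \cite{HLW1} and uses a single trial
function. To gain a factor $\exp(cT^{1/3})$, we let the trial function depend
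on the impurities near the boundary of the clearing.

Divide the plane into $n$ equal sectors. For $\sigma\in\{\pm1\}^n$, let
$g_\sigma(\theta):=\sigma_j\sin n\theta$ on the $j$-th sector,
$2\pi(j-1)/n\le\theta<2\pi j/n$. This function has mean zero, it is bounded by
$1$, and it is $n$-Lipschitz on the circle. For $0<\eta<1$ we define
$$
 \Omega_\sigma:=\big\{re^{i\theta}\;:\;
 \kappa r^2<\tau+n\,(g_\sigma(\theta)+\eta)\big\}.
$$

\begin{lemma}\label{shape}
For every $\eta\in(0,1)$ there is $c_1>0$ such that the following holds for
large $\tau$ and $n:=\lfloor c_1\tau^{1/3}\rfloor$. For each $\sigma$ there is
a continuous subharmonic function $h$ on $\bR^2$ with $|h(x)|\le\sqrt n\,|x|$
and
\begin{equation}\label{hbound}
 h(x)-w(x)-q(x-p)\le-\tau\qquad\mbox{for all } x\in\bR^2,\
 p\notin M\Omega_\sigma .
\end{equation}
\end{lemma}

{\it Proof.} Let $r_0:=\sqrt{\tau/\kappa}$ and $b:=\eta_1r_0/n$, where
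$\eta_1>0$ is small. Let $h_0$ be the harmonic function on $D(0,r_0+4b)$ with
boundary values $ng_\sigma(\theta)$. Then $h_0(0)=0$ and $|h_0|\le n$, and
$|\nabla h_0|\le Cn/b$ on $D(0,r_0+3b)$.

For $|r-r_0|\le b$, the Poisson kernel at $re^{i\theta}$ gives mass at most
$C\eta_1/\eta$ to the angles farther than $\eta/(4n)$ from $\theta$. We can
therefore fix $\eta_1$, depending only on $\eta$, so that
\begin{equation}\label{approx}
 |h_0(re^{i\theta})-ng_\sigma(\theta)|\le\eta n/2
 \qquad\mbox{for } |r-r_0|\le b .
\end{equation}

The convex function $h_1(x):=n(|x|-r_0-2b)/b$ is at most $-n$ for
$|x|\le r_0+b$ and at least $n$ for $|x|\ge r_0+3b$. Put $h:=\max\{h_0,h_1\}$
on $D(0,r_0+4b)$ and $h:=h_1$ outside. Then $h$ is subharmonic, and $h=h_0$ for
$|x|\le r_0+b$. Its Lipschitz constant $K$ satisfies
$$
 K^2\le Cn^2/b^2\le Cc_1^3\eta_1^{-2}\,n .
$$
Write $p=M\zeta$. Since $w+q\ge c|\cdot|^2$, identity (\ref{square}) gives
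$$
 h(x)-w(x)-q(x-p)\le-\kappa|\zeta|^2+h(\zeta)+CK^2 .
$$
We choose $c_1$ so small that $K^2\le n$ and the last term is at most
$\eta n/2$.

On $\partial\Omega_\sigma$ we have
$\big||\zeta|-r_0\big|\le2n/(\kappa r_0)\le b$ for large $\tau$. There, by
(\ref{approx}), the right hand side is at most $-\tau$. It decreases along rays
in the region $|\zeta|\ge r_0/2$, because $K\le\kappa r_0$. This proves
(\ref{hbound}). $\;\Box$

\medskip
{\it The probability of a clearing.} By (\ref{alg}), the part of
$\Omega_\sigma$ in the $j$-th sector is mapped by $M$ to a set of area
$\Gamma(\tau/n+\eta)$, for either value of $\sigma_j$. The union of these two
sets has area $\Gamma(\tau/n+\eta)+2\Gamma/\pi$. We use inclusion--exclusion in
each sector and the independence of the sectors:
\begin{equation}\label{gain}
 \bP\big(M\Omega_\sigma\mbox{ contains no impurity, for some }\sigma\big)
 =e^{-\nu\Gamma(\tau+n\eta)}\big(2-e^{-2\nu\Gamma/\pi}\big)^n .
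\end{equation}
We fix $\eta$ with $\nu\Gamma\eta\le\frac12\log(2-e^{-2\nu\Gamma/\pi})$. Then
(\ref{gain}) is at least $\exp(-\nu\Gamma\tau+c\tau^{1/3})$.

\medskip
{\it The trial function.} Suppose that $M\Omega_\sigma$ contains no impurity,
and let $h$ be given by Lemma \ref{shape}. Choose $r_1=C_2\sqrt\tau$ with $C_2$
so large that $h-w\le-\tau$ for $|x|\ge r_1-1$. By (\ref{alg}), the function
$h-w+B|x|^2/2$ is subharmonic, and it vanishes at the origin. The
Ohsawa--Takegoshi theorem on $D:=D(0,2r_1)$ gives $f=Fe^{-B|x|^2/4}$, with $F$
holomorphic on $D$, such that
\begin{equation}\label{OT}
 f(0)=1,\qquad\int_D|f|^2e^{w-h}\le C\tau .
\end{equation}
Let $\psi:=\chi f$, where $\chi$ is a smooth cutoff supported in $D(0,r_1)$,
with $0\le\chi\le1$, $|\nabla\chi|\le2$, and $\chi=1$ on $D(0,r_1-1)$. Then
$\|\psi\|^2\ge c$ by (\ref{mean}). By (\ref{cut}) and (\ref{OT}),
$\langle\psi,H_0\psi\rangle\le C\tau e^{-\tau}$.

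We now estimate the potential of one impurity $p\notin M\Omega_\sigma$. Let
$C_3$ be large. If $|p|>C_3\sqrt\tau$, then on the support of $\psi$,
$$
 V^{(0)}(x-p)\le e^{-q(x-p)/2}\le e^{-q(p)/8}\le e^{-\tau-q(p)/16}.
$$
If $|p|\le C_3\sqrt\tau$, then
$$
 \int V^{(0)}(x-p)|\psi(x)|^2\rd x
 \le Ce^{\delta(C\sqrt\tau)}\int_De^{-q(x-p)}|f(x)|^2\rd x
 \le C\tau e^{\delta(C\sqrt\tau)-\tau}.
$$
In the first inequality, the region $|x-p|\ge R$ is covered by the definition
of $\delta$. For $|x-p|<R$ we used $V^{(0)}\in L^1_{loc}$ and the bound
$|f(x)|^2\le C\int_{D(x,1)}|f|^2$. The second inequality follows from
(\ref{hbound}) and (\ref{OT}).

Let $k(p):=1$ for $|p|\le C_3\sqrt\tau$ and $k(p):=e^{-q(p)/16}$ otherwise. The
exponential Markov inequality gives
$$
 \bP\Big(\sum_ik(x_i)>\tau^2\Big)\le
 \exp\Big(-\tau^2+\nu\int(e^k-1)\Big)\le e^{-\tau^2+C\tau},
$$
which is negligible compared with (\ref{gain}). Thus, with probability at least
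$\frac12\exp(-\nu\Gamma\tau+c\tau^{1/3})$,
$$
 \inf\Spec H_{\Lambda_{2r_1}}\le C\tau^3e^{\delta(C\sqrt\tau)-\tau}.
$$
Take $\tau:=T+\delta(C_4\sqrt T)+4\log T$ with $C_4$ large. Then
$T\le\tau\le2T$, and the right hand side is at most $E$. The lower bound in
Theorem \ref{main2} now follows from (\ref{brack}). $\;\Box$

\section{Proof of Theorem \ref{main3}}

\subsection{Upper bounds}

Let $L:=1/E$. Take a smooth partition of unity $\sum_{k\in\bZ^3}\chi_k^2=1$,
with $\chi_k$ supported in $\Lambda_L+kL/2$ and
$\sum_k|\nabla\chi_k|^2\le CL^{-2}$. By the IMS formula and the min-max
principle,
$$
 n(E,H_\Lambda)\le\sum_kn(E',H_{\Lambda_L+kL/2}),\qquad E':=E+CE^2,
$$
where the sum is over the cubes that meet $\Lambda$. The diamagnetic inequality
gives $n(E',H_{\Lambda_L})\le e^{E'}\mbox{Tr}\,e^{-H_{\Lambda_L}}\le CL^3$.
Therefore
\begin{equation}\label{IMS}
 N(E)\le C\,\bP\big(\inf\Spec H_{\Lambda_L}\le E'\big).
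\end{equation}

Cover $(-L/2,L/2)$ by at most $L$ consecutive intervals $I$ of length $s:=T^6$.
Let $\Lambda^\perp:=(-L/2,L/2)^2$. Put $W:=\min\{V_\om,1\}$ on
$\Lambda^\perp\times\bR$ and $W:=1$ elsewhere, and let
$$
 W_I(x_\perp):=\frac1s\int_IW(x_\perp,t)\,\rd t .
$$
Let $X_I\subset\bR^2$ be the projection of those impurities whose third
coordinate lies in $I$, at distance at least $T$ from its endpoints. The $X_I$
are independent Poisson processes of intensity $\nu(s-2T)$. With a large
constant $C$, we set
$$
 \cA_-:=\begin{cases}
 \Gamma T-C\log T-C\delta(C\sqrt T)&\mbox{in case (i),}\\
 \pi(\ell_B\sqrt{2T}+a)^2-C\log T&\mbox{in cases (ii), (iii).}
 \end{cases}
$$

\begin{lemma}\label{slab}
For each $I$ there is an event, called ``$I$ is clear'', that depends only on
$X_I$ and has probability at most $e^{-\nu s\cA_-}$. If $I$ is not clear, then
\begin{equation}\label{slabeq}
 \int W_I|f|^2\ge ET^{16}\|f\|^2\qquad\mbox{for all } f\in\cK .
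\end{equation}
\end{lemma}

{\it Proof. Case (i).} Write
$Q(x)=q(x_\perp)+c_Q(x_3-{\bf e}\cdot x_\perp)^2$ with $c_Q>0$ and
${\bf e}\in\bR^2$. If $R\le|x_\perp|\le C_1\sqrt T$ and
$|x_3-{\bf e}\cdot x_\perp|\le1$, then $R\le|x|\le C\sqrt T\le T$ and
$V^{(0)}(x)\ge ce^{-\delta(C\sqrt T)-q(x_\perp)}$. Hence $W_I$ and $X_I$
satisfy (\ref{wall}) with
$$
 \gamma:=cT^{-6}e^{-\delta(C\sqrt T)},\qquad
 \tau:=T-\delta(C\sqrt T)-24\log T .
$$
Call $I$ clear if $\cB=\cB_{\tau,1/\tau}(X_I)$ meets $\Lambda^\perp$. By
(\ref{prob}), applied to each unit square that meets $\Lambda^\perp$, this has
probability at most
$$
 CL^2\exp\big[C\sqrt T-\nu(s-2T)(\Gamma\tau-C)\big]\le e^{-\nu s\cA_-}.
$$
If $I$ is not clear, then $W_I=1$ on $\cB$. So (\ref{keyeq}) gives
$\|f\|^2\le CT^{-17}E^{-1}\int W_I|f|^2$, which implies (\ref{slabeq}).

\medskip
{\it Cases (ii), (iii).} Translating $V^{(0)}$ does not change the law of
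$V_\om$, so we may center the ball in (\ref{ball}) at the origin. Let
$$
 \tau:=T-24\log T,\qquad
 \Omega:=\Lambda^\perp\setminus\big(X_I+D(0,a-1/T)\big),
$$
and call $I$ clear if $|\Omega|>2\pi\ell_B^2\tau$. We have $V^{(0)}(x)\ge v$ for
$|x_\perp|<a-1/T$ and $|x_3|\le1/T$. Hence $W_I\ge vT^{-7}$ outside $\Omega$.
If $I$ is not clear, then (\ref{NT}) gives
$\int W_I|f|^2\ge vT^{17}E\|f\|^2$, which implies (\ref{slabeq}).

Suppose that $I$ is clear. Tile the plane by squares of side $1/(2T)$. The
tiles that meet $\Omega+D(0,a-2/T)$ lie in $\Omega+D(0,a-1/T)$, so they contain
no point of $X_I$. By the Brunn--Minkowski inequality, their total area is at
least
$$
 \cA_1:=\pi\big(\ell_B\sqrt{2\tau}+a-2/T\big)^2 .
$$
So among the at most $CL^2T^2$ tiles within distance $a$ of $\Lambda^\perp$, at
least $j:=\lceil4T^2\cA_1\rceil\le CT^3$ are empty. This has probability at
most
$$
 (CL^2T^2)^j\,e^{-\nu(s-2T)\cA_1}\le e^{CT^4-\nu(s-2T)\cA_1}
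 \le e^{-\nu s\cA_-}.\qquad\Box
$$

Now let $\psi$ be a normalized eigenfunction of $H_{\Lambda_L}$ with eigenvalue
at most $E'$, extended by zero. Write $\psi_t:=\psi(\cdot,t)$ and
$$
 \cQ_I:=\int_I\Big[\langle\psi_t,H_0\psi_t\rangle
 +\tfrac12\|\partial_t\psi_t\|^2
 +\int W(\cdot,t)|\psi_t|^2\Big]\rd t ,
$$
so that $\sum_I\cQ_I\le E'$. Let $f_I:=s^{-1}\int_I\Pi\psi_t\,\rd t\in\cK$. The
bound $H_0\ge B(1-\Pi)$ and the Poincar\'e inequality on $I$ give
$$
 \int_I\|\psi_t-f_I\|^2\rd t\le Cs^2\cQ_I .
$$
Since $W\le1$, it follows that $s\int W_I|f_I|^2\le Cs^2\cQ_I$. If $I$ is not
clear, then (\ref{slabeq}) yields
$$
 \int_I\|\psi_t\|^2\rd t\le2s\|f_I\|^2+Cs^2\cQ_I\le CT^{-4}E^{-1}\cQ_I .
$$

Let $G$ be the union of the clear intervals and let $\varphi(t):=\|\psi_t\|$.
Then $\varphi\in H^1(\bR)$ and
$$
 \|\varphi\|=1,\qquad\|\varphi'\|^2\le2E',\qquad
 \int_{G^c}\varphi^2\le T^{-3}.
$$
In particular $|G|>0$. The function
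$\varphi_1:=(\varphi-T^{-1}|G|^{-1/2})_+$ has norm at least $1-2/T$. By
Chebyshev's inequality, the set $\{\varphi_1>0\}$ has measure at most
$(1+1/T)|G|$. Wirtinger's inequality on each component of this set gives
$$
 \sqrt{2E'}\ge\|\varphi_1'\|\ge\frac{\pi(1-2/T)}{(1+1/T)|G|},
 \qquad\mbox{hence}\qquad
 |G|\ge l_0:=\frac{\pi}{\sqrt{2E}}\Big(1-\frac CT\Big).
$$
Thus at least $j:=\lceil l_0/s\rceil$ intervals are clear. By (\ref{IMS}),
Lemma \ref{slab} and independence,
$$
 N(E)\le CL^je^{-j\nu s\cA_-}\le Ce^{-\nu l_0(\cA_--1)} .
$$
So $\cA(E)\ge\cA_--C$. This proves the upper bound on $N(E)$ in all three
cases. $\;\Box$

\subsection{Lower bounds}

Here we use a cylindrical clearing, as in \cite{W, LW}. In case (i) let
$$
 \tau:=T+\delta(C_5\sqrt T)+2\log T,\qquad
 \Sigma:=M\{\kappa|\zeta|^2<\tau\},
$$
with $C_5$ large, so that $|\Sigma|=\Gamma\tau$. Since $B|x|^2/2-w$ is
harmonic, there is $f\in\cK$ with $|f|^2=e^{-w}$. In case (iii) we center the
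ball at the origin and let
$$
 \tau:=T+2\log T,\qquad\Sigma:=D(0,\ell_B\sqrt{2\tau}+a),\qquad
 f:=e^{-B|x|^2/4}.
$$
With $U(x_\perp):=\int V^{(0)}(x_\perp,t)\,\rd t$, we claim that
\begin{equation}\label{outside}
 \int_{\Sigma^c}\rd p\int U(x-p)|f(x)|^2\rd x\le CET^{-2}.
\end{equation}

In case (iii) only $|x|\ge\ell_B\sqrt{2\tau}$ contributes, so the integral is
at most $Ce^{-\tau}$. In case (i), the part of $V^{(0)}$ in
$\{|x|>C_5\sqrt T\}$ has integral at most $E^2$, so it contributes at most
$CE^2$. For $p=M\zeta$, the remaining part contributes at most
$$
 Ce^{\delta(C_5\sqrt T)}\int e^{-q(x-p)-w(x)}\rd x
 \le Ce^{\delta(C_5\sqrt T)}e^{-\kappa|\zeta|^2}
$$
to the inner integral. Here we used (\ref{square}), and we treated the part of
$V^{(0)}$ in $\{|x|<R\}$ by (\ref{mean}) as before. Integration over
$\kappa|\zeta|^2\ge\tau$ gives (\ref{outside}).

Define $l$ by $\pi^2/(2l^2)=E(1-1/T)$, and let $\varphi$ be the normalized
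Dirichlet ground state of $(-l/2,l/2)$. Let $0\le\chi\le1$ be a smooth cutoff at
radius $C\sqrt T$ with $\int|\nabla\chi|^2|f|^2\le E^2$. The trial function is
$\psi(x):=(\chi f)(x_\perp)\,\varphi(x_3)$, and $\|\psi\|^2\ge c$.

We condition on the event that the cylinder $\Sigma\times(-l/2-T,\,l/2+T)$
contains no impurity. By (\ref{outside}), the conditional expectation of
$\int V_\om|\psi|^2$ is at most
$$
 CET^{-2}+C\int_{|x_3|\ge T}V^{(0)}\le CET^{-2}.
$$
By Markov's inequality and (\ref{cut}), with conditional probability at least
$1/2$ the Rayleigh quotient of $\psi$ is at most $E(1-1/T)+CET^{-2}\le E$. Now
(\ref{brack}) gives
$$
 N(E)\ge cl^{-3}e^{-\nu|\Sigma|(l+2T)},\qquad\mbox{hence}\qquad
 \cA(E)\le|\Sigma|+C .
$$
This completes the proof of (i) and (iii).

In case (ii), replacing $V^{(0)}$ by $V^{(0)}+e^{-|x|^2/\lambda^2}$ can only
decrease $N(E)$. The new potential has Gaussian decay, so (i) gives
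$\limsup_{E\searrow0}\cA(E)/T\le\pi(\lambda^2+2\ell_B^2)$. Finally we let
$\lambda\to0$. $\;\Box$

\section{Estimate on the lowest Landau level with Gaussian obstacles}\label{key}

It remains to prove Proposition \ref{keyprop}. We need a classical
isoperimetric bound \cite{Ta}, whose short proof we recall. The same
computation underlies \cite{NT}. The case $-\Delta\Phi=1$ concerns the function
that governs the magnetic eigenvalue in \cite{E1, E2}.

\begin{lemma}\label{torsion}
Let $\Omega\subset\bR^2$ be bounded and open. Suppose that $\Phi$ is smooth in
$\Omega$, continuous on $\overline\Omega$ and zero on $\partial\Omega$, and that
$-\Delta\Phi\le\beta$ with $\beta>0$. Then
$|\Omega|\ge4\pi\beta^{-1}\max\Phi$.
\end{lemma}

{\it Proof.} Let $\mu(t):=|\{\Phi>t\}|$. For almost every $t\in(0,\max\Phi)$,
the level set $\{\Phi=t\}$ is smooth. The isoperimetric and Schwarz
inequalities, followed by the divergence theorem and the coarea formula, give
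$$
 4\pi\mu(t)\le\int_{\Phi=t}|\nabla\Phi|\,\int_{\Phi=t}|\nabla\Phi|^{-1}
 \le\beta\mu(t)\,\big(-\mu'(t)\big).
$$
So the nonincreasing function $\mu$ satisfies $-\mu'\ge4\pi/\beta$ almost
everywhere on $(0,\max\Phi)$. $\;\Box$

\medskip
{\it Proof of Proposition \ref{keyprop}.} We may assume that $f\ne0$. We
localize with a wide Gaussian weight, in the spirit of the magnetic
localization in \cite{E1, E2}. For $y\in\bR^2$ let
$$
 \rho(x):=|f(x)|^2e^{-|x-y|^2/\tau}.
$$
By (\ref{mean}), $f$ is bounded, so $\rho$ attains a positive maximum at some
point $\xi$. We will show that
\begin{equation}\label{local}
 \rho(\xi)\le C\int_\cB\rho+C\gamma^{-1}e^\tau\int W\rho .
\end{equation}
Since $|f(y)|^2\le\rho(\xi)$ and $\int e^{-|x-y|^2/\tau}\rd y=\pi\tau$,
integration over $y$ then gives (\ref{keyeq}).

Let $u(\zeta):=\log[\rho(\xi+\zeta)/\rho(\xi)]$, so that $u\le0=u(0)$. To each
$\zeta$ with $u(\zeta)>-\tau$ we attach the ellipse
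$$
 K_\zeta:=\zeta+\{q<\tau+u(\zeta)\}.
$$

{\it Case 1: some $\xi+K_\zeta$ contains a point $p\in X$.} With $x:=\xi+\zeta$
we have
$$
 q(x-p)<\tau,\qquad\rho(x)\,e^{-q(x-p)}>e^{-\tau}\rho(\xi).
$$
Apply (\ref{mean}) to the function $\rho\,e^{-q(\cdot-p)}$ at $x$. We use the
disk $D(x,R)$ if $|x-p|\ge2R$, and the annulus $\{3R<|\cdot-x|<4R\}$ otherwise.
In both cases the region lies in $\{R\le|\cdot-p|\le C_1\sqrt\tau\}$, with
$C_1:=\max_j\lambda_j+6R$. By (\ref{wall}),
$e^{-\tau}\rho(\xi)\le C\gamma^{-1}\int W\rho$, and (\ref{local}) follows.

\medskip
{\it Case 2: all the sets $\xi+K_\zeta$ are disjoint from $X$.} Define
$$
 \Phi(\zeta):=\tau+u(\zeta)-q(M\zeta-\zeta),\qquad\Omega:=\{\Phi>0\}.
$$
Since $u\le0$ and $M-1$ is invertible, $\Omega\subset D(0,C\sqrt\tau)$. The
function $f$ has no zeros on $\xi+\overline\Omega$, so $\Delta u=-2B-4/\tau$
on $\Omega$. Setting $x=\zeta$ in (\ref{square}) gives
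$q(M\zeta-\zeta)=\kappa|\zeta|^2-w(\zeta)$, whose Laplacian is $4\kappa-2B$.
Thus $-\Delta\Phi=4\kappa+4/\tau$ on $\Omega$, and $\Phi(0)=\tau$. Lemma
\ref{torsion} and (\ref{alg}) yield
\begin{equation}\label{area}
 |M\Omega|\ge\frac{\pi\tau\det M}{\kappa+1/\tau}\ge\Gamma\tau-\Gamma/\kappa .
\end{equation}

Let $S$ be the union of the $K_\zeta$ over all $\zeta\in\Omega$ with
$\tau+u(\zeta)\ge c_0\tau$. It contains $K_0=\{q<\tau\}$. We claim that
$M\Omega\subset S$. Indeed, $M\zeta\in K_\zeta$ for every $\zeta\in\Omega$. If
this ellipse was left out of the union, then by the choice of $c_0$,
$$
 c_0\,q(M\zeta)\le q(M\zeta-\zeta)<\tau+u(\zeta)<c_0\tau ,
$$
so $M\zeta\in K_0$.

Each ellipse in the union is itself a union of translates of $\{q<c_0\tau\}$.
Therefore $S=Z+\{q<c_0\tau\}$ with $Z\subset D(0,C\sqrt\tau)$, where $C$ depends
only on $B$ and $q$. We now fix $C_0:=C+2$. By (\ref{area}), the set $S+\xi-k$
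is admissible whenever $|k-\xi|\le2$. Since $\xi+S$ is disjoint from $X$, every
lattice square that meets $D(\xi,1)$ belongs to $\cB$. By (\ref{mean}),
$$
 \rho(\xi)\le C\int_{D(\xi,1)}\rho\le C\int_\cB\rho .
$$
This proves (\ref{local}). $\;\Box$

\medskip
{\it Remark:} The exponent $1/3$ has a geometric meaning. The clearing has
radius of order $r=\sqrt T$, and it is a union of ellipses of comparable size.
An arc of its boundary of length $r^{1/3}$ can therefore be displaced by about
$r^{-1/3}$, which changes the area by an amount of order one. There are about
$r^{2/3}=T^{1/3}$ such arcs. The same count gives the number of vertices of the
convex hull of random points in a disk \cite{RS}.

\begin{thebibliography}{HLW2}

\bibitem[BHKL]{BHKL} K. Broderix, D. Hundertmark, W. Kirsch, H. Leschke,
The fate of Lifshits tails in magnetic fields. J. Stat. Phys. {\bf 80} (1995),
1--22.

\bibitem[Br]{Br} E. M. Bronshtein, $\eps$-entropy of convex sets and functions.
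Siberian Math. J. {\bf 17} (1976), 393--398.

\bibitem[E1]{E1} L. Erd\H os, Lifschitz tail in a magnetic field: the
nonclassical regime. Probab. Theory Relat. Fields {\bf 112} (1998), 321--371.

\bibitem[E2]{E2} L. Erd\H os, Lifschitz tail in a magnetic field: coexistence
of classical and quantum behavior in the borderline case. Probab. Theory Relat.
Fields {\bf 121} (2001), 219--236; arXiv:math-ph/0003023.

\bibitem[GS]{GS} A. Guntuboyina, B. Sen, Covering numbers for convex functions.
IEEE Trans. Inform. Theory {\bf 59} (2013), 1957--1965.

\bibitem[HKW]{HKW} D. Hundertmark, W. Kirsch, S. Warzel, Classical magnetic
Lifshits tails in three space dimensions: impurity potentials with slow
anisotropic decay. Markov Process. Related Fields {\bf 9} (2003), 651--660.

\bibitem[HLW1]{HLW1} T. Hupfer, H. Leschke, S. Warzel, Poissonian obstacles
with Gaussian walls discriminate between classical and quantum Lifshits tailing
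in magnetic fields. J. Stat. Phys. {\bf 97} (1999), 725--750.

\bibitem[HLW2]{HLW2} T. Hupfer, H. Leschke, S. Warzel, The multiformity of
Lifshits tails caused by random Landau Hamiltonians with repulsive impurity
potentials of different decay at infinity. AMS/IP Stud. Adv. Math. {\bf 16}
(2000), 233--247.

\bibitem[K]{K} F. Klopp, Lifshitz tails for alloy type models in a constant
magnetic field. arXiv:1005.0832 (2010).

\bibitem[KR]{KR} F. Klopp, G. Raikov, Lifshitz tails in constant magnetic
fields. Commun. Math. Phys. {\bf 267} (2006), 669--701.

\bibitem[LW]{LW} H. Leschke, S. Warzel, Quantum-classical transitions in
Lifshitz tails with magnetic fields. Phys. Rev. Lett. {\bf 92} (2004), 086402.
Equation numbers refer to arXiv:cond-mat/0310389.

\bibitem[NT]{NT} F. Nicola, P. Tilli, The Faber--Krahn inequality for the
short-time Fourier transform. Invent. Math. {\bf 230} (2022), 1--30.

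\bibitem[OT]{OT} T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic
functions. Math. Z. {\bf 195} (1987), 197--204.

\bibitem[RS]{RS} A. R\'enyi, R. Sulanke, \"Uber die konvexe H\"ulle von $n$
zuf\"allig gew\"ahlten Punkten. Z. Wahrsch. Verw. Gebiete {\bf 2} (1963),
75--84.

\bibitem[Sz]{Sz} A.-S. Sznitman, {\it Brownian motion, obstacles and random
media}. Springer, Berlin, 1998.

\bibitem[Ta]{Ta} G. Talenti, Elliptic equations and rearrangements. Ann. Scuola
Norm. Sup. Pisa Cl. Sci. (4) {\bf 3} (1976), 697--718.

\bibitem[W]{W} S. Warzel, {\it On Lifshits tails in magnetic fields}. PhD
thesis, Universit\"at Erlangen-N\"urnberg; Logos, Berlin, 2001.

\end{thebibliography}
\end{document}
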